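\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bcp}{\mathrm{BCap}}
\newcommand{\mass}[1]{\langle #1\rangle}
\newcommand{\cvp}{\xrightarrow[n\to\infty]{(\P)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{An exact transience criterion for critical branching random walks}
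\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the range of a size-conditioned critical branching random walk to be sublinear. It holds for every critical offspring distribution and every jump distribution on $\Z^d$. For centered jumps of finite variance, the walk is transient if and only if $d\ge5$ and the offspring distribution has a finite moment of order $d/(d-2)$. For recurrent $\alpha$-stable walks in the critical dimension $2\alpha/(\alpha-1)$, we find the exact asymptotics of the range, assuming only two moments for the jumps. We also show that the law of large numbers for the range can fail outside the stable domains of attraction, and that branching capacity governs visiting probabilities for every critical offspring distribution.
\end{abstract}

\section{Introduction}

Let $\T$ be a Bienaym\'e tree with offspring distribution $\mu$, and let $\T_n$ be this tree conditioned to have $n$ vertices. Only sizes $n$ of positive probability are considered. Given a tree $T$, put independent jumps of law $\theta$ on its edges, oriented from parent to child. Summing the jumps defines the \emph{$T$-walk} in $\Z^d$. We write $T^x$ for the set of sites it visits when started from $x$, and $R(T)=\#T^x$ for its range. This paper determines when $R(\T_n)$ is negligible compared with $n$.

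For $\mu$ of finite variance and $\theta$ centered with enough moments, this happens exactly when $d\le4$ (Le Gall \& Lin \cite{LL}; see also Benjamini \& Curien \cite{BC}). For $\mu$ in the domain of attraction of an $\alpha$-stable law, written $\mu\in\mathrm{dom}(\alpha)$, the range is linear when $d>\frac{2\alpha}{\alpha-1}$ \cite{LL}, and Aurillard \cite{Au} recently proved that it is sublinear when $d<\frac{2\alpha}{\alpha-1}$. Both results need high moments of $\theta$, and the classification in the critical dimension was left incomplete. We settle the question in general.

\begin{assumption}
Unless more is specified, $\mu$ is any distribution on $\{0,1,\dots\}$ with mean $1$ and $\mu\ne\delta_1$, and $\theta$ is any distribution on $\Z^d$.
\end{assumption}

Let $f$ be the generating function of $\mu$, and set
\[
\psi(s)=f(1-s)-1+s\qquad(0\le s\le1).
\]
We extend $\psi$ to $[0,\infty]$ by its tangent at $1$. For $\alpha\in(1,2]$, the condition $\mu\in\mathrm{dom}(\alpha)$ means that $\psi(s)=s^\alpha L(1/s)$ with $L$ slowly varying. Let $S$ be the random walk with $\theta$-jumps started from $0$, and let
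\[
g(x)=\sum_{n\ge0}\P(x+S_n=0)\in[0,\infty]
\]
be its Green function. We call $\theta$ \emph{diffusive} if it is centered and has a finite invertible covariance matrix $\Sigma^2$. In this case we set $\|x\|=|\Sigma^{-1}x|$ and, for $d\ge3$, $C_\theta=\Gamma(\frac{d-2}2)/(2\sqrt{\det(\pi\Sigma^2)})$.

\subsection{Recurrence and transience}

\subsubsection{The invariant walk}

We use the infinite tree $\T_\infty$ of \cite{Au}, a two-sided version of the invariant tree of \cite{LL}. It has a spine $c_0,c_{-1},c_{-2},\dots$, in which $c_{-k}$ is the parent of $c_{-k+1}$. Independently for $k\ge1$, with probability $\mu(l+r+1)$ the vertex $c_{-k}$ has $l$ children to the left of $c_{-k+1}$ and $r$ to its right. These children and $c_0$ are the roots of independent copies of $\T$.

The \emph{future} $\T_+$ consists of the strict descendants of $c_0$ and of the subtrees to the right of the spine. The \emph{past} $\T_-$ is the union of the bushes $\B_k$, $k\ge1$, where $\B_k$ consists of $c_{-k}$ and its left subtrees. A $\T_\infty$-walk starts from the position of $c_0$. Put
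\[
\kappa=\P(0\notin\T_+^0).
\]
As in \cite{Au}, the walk is called \emph{transient} if $\kappa>0$ and \emph{recurrent} otherwise. Le Gall \& Lin proved that
\begin{equation}\label{eq:LLN}
R(\T_n)/n\cvp\kappa\qquad\text{if }\mu\in\mathrm{dom}(\alpha),\ \alpha\in(1,2].
\end{equation}

\subsubsection{The complete classification}

\begin{theorem}[Transience criterion]\label{thm:main}
For every critical $\mu$ and every $\theta$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\kappa>0$;
\item $\displaystyle\sum_{x\in\Z^d}\psi(g(x))<\infty$;
\item $R(\T_n)/n$ does not converge to $0$ in probability.
\end{enumerate}
Moreover, $\P(R(\T_n)>(\kappa+\eps)n)\to0$ for every $\eps>0$, and $\limsup_n\E R(\T_n)/n=\kappa$.
\end{theorem}

The implication (ii)$\Rightarrow$(i) is the first moment argument of \cite{LL}. The converse is the main new point, and it needs no pointwise estimate. We show that $\kappa g$ is an average of translates of the visiting probability $x\mapsto\P(0\in\T^x)$, and then apply Jensen's inequality.

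When $\mu$ has finite variance, (ii) says that $g\in\ell^2$. If $\theta$ is also symmetric, this reads $\sum n\P(S_n=0)<\infty$. Legrand, Sabot \& Schapira \cite{LSS} ask whether the analogous series decides recurrence among random conductances.

Under mild conditions on $\theta$, the criterion is a moment condition on $\mu$.

\begin{corollary}[Moment criterion]\label{cor:moment}
If $\theta$ is diffusive, the walk is transient if and only if
\[
d\ge5\qquad\text{and}\qquad\sum_kk^{d/(d-2)}\mu(k)<\infty .
\]
More generally, let $\beta\in(0,2]$. The condition ``$d>2\beta$ and $\sum_kk^{d/(d-\beta)}\mu(k)<\infty$'' is necessary for transience if $(n^{-1/\beta}S_n)_{n\ge1}$ is tight. It is sufficient if $\sup_x\P(S_n=x)=O(n^{-d/\beta})$.
\end{corollary}

For diffusive $\theta$, this contains \cite[Corollaries 1.4, 1.5 and Propositions 1.6, 1.8]{Au}, with two moments for the jumps. It also settles two questions left open there.
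\begin{itemize}
\item If $\mu\in\mathrm{dom}(\alpha)$ and $d=\frac{2\alpha}{\alpha-1}$, transience is equivalent to $\int_1^\infty L(t)\dd t/t<\infty$ (see \eqref{eq:integral}). So the sufficient condition of \cite{Au} is necessary.
\item If $\mu$ has no moment of order larger than $1$, as in the Cauchy case, the $\T_\infty$-walk is recurrent in every dimension.
\end{itemize}
The exponent $d/(d-2)$ is also the threshold for removable point singularities of $\Delta u=u^\alpha$ \cite{BV}. Equation \eqref{eq:main} below is a discrete analogue of that equation.

For general trees, \cite[Theorem 1.3]{Au} gives a sublinear range when the height is at most $n^{1/D+o(1)}$, $d<2D$, and $\theta$ has all moments of order less than $2D$. We will use the following elementary strengthening.

\begin{proposition}[General trees]\label{prop:trees}
Let $T_n$ be random rooted trees with $n$ vertices, let $h_n$ be the height of a uniform vertex of $T_n$, and let $\theta$ be diffusive. If $h_n/n^{2/d}\to0$ in probability, then $R(T_n)/n\to0$ in probability.
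\end{proposition}

\subsubsection{Outside the stable domains}

Theorem \ref{thm:main} shows that \eqref{eq:LLN} holds for every $\mu$ in the recurrent case, and along a subsequence in the transient case. One might expect \eqref{eq:LLN} to hold always. This is false, even for nearest-neighbour jumps.

\begin{theorem}[Failure of the law of large numbers]\label{thm:counter}
For every $d\ge5$ there are a critical $\mu$ and a sequence $n_j\to\infty$ such that, for every diffusive $\theta$, we have $\kappa>0$ but $R(\T_{n_j})/n_j\to0$ in probability.
\end{theorem}

The trees $\T_{n_j}$ are unusually short. Short conditioned trees are also studied in \cite{ADK}; here they must be produced under a moment constraint on $\mu$.

\subsubsection{At the critical dimension}

\begin{theorem}[Range in the critical dimension]\label{thm:critical}
Let $\mu\in\mathrm{dom}(\alpha)$ with $\alpha\in(1,2]$ and $d=\frac{2\alpha}{\alpha-1}$. Let $\theta$ be diffusive, with a support that generates $\Z^d$. Suppose that the walk is recurrent, that is,
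\[
\Lambda(y):=\int_1^y\frac{L(t)}t\dd t\xrightarrow[y\to\infty]{}\infty,
\]
and define $b_n$ by $\psi(1/b_n)=1/n$. Then
\[
\frac{\Lambda(b_n)^{(d-2)/2}}{n}\,R(\T_n)\cvp\frac1{C_\theta}\left(\frac{(d-2)^3}4\right)^{(d-2)/2}.
\]
\end{theorem}

For example, if $L$ has a positive finite limit, the range has order $n/(\log n)^{(d-2)/2}$. If $d=4$ and $\mu$ has finite variance $\sigma_\mu^2$, we obtain
\[
\frac{\log n}nR(\T_n)\cvp\frac{16\pi^2\sqrt{\det\Sigma^2}}{\sigma_\mu^2}.
\]
This last limit is due to Le Gall \& Lin \cite{LL} for geometric $\mu$ and to Zhu \cite[Theorem 1.3]{Z3} for general $\mu$ of finite variance. Both assume that $\theta$ is symmetric and has exponential moments. We know of no earlier sharp asymptotics for infinite variance. We do not study the order of the range below the critical dimension.

\subsection{Branching capacity}

Following Zhu \cite{Z1}, the branching capacity of a finite set $A\subset\Z^d$ is
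\[
\bcp(A)=\sum_{a\in A}\P(\T_+^a\cap A=\emptyset).
\]
The identity behind Theorem \ref{thm:main} gives a short proof of the next result. It was proved in \cite{Z1} for $\mu$ of finite variance and $d\ge5$, and in \cite[Theorem 1.11]{Au} for transient stable walks.

\begin{theorem}[Visiting probability]\label{thm:visit}
Let $d\ge3$ and let $\theta$ be diffusive with $g(x)\sim C_\theta\|x\|^{2-d}$ as $x\to\infty$. For every critical $\mu$ and every finite $A$,
\[
\P(\T^x\cap A\ne\emptyset)/g(x)\xrightarrow[x\to\infty]{}\bcp(A).
\]
\end{theorem}

\subsection{Outline}

Section \ref{sec:frame} establishes a mass balance for visiting probabilities and a subadditive description of the range. Section \ref{sec:rec} contains the classification and the counterexample. Section \ref{sec:crit} treats the critical dimension, and Section \ref{sec:cap} branching capacity.

We write $\mass F=\sum_xF(x)$, $\bar\theta(x)=\theta(-x)$ and $\bar S=-S$, so that $g=\sum_{n\ge0}\bar\theta^{*n}$. The letters $c,C$ denote positive constants. For the uniform convergence theorem, Potter's bounds and Karamata's theorem on regular variation, see \cite[Sections 1.2 and 1.5]{BGT}.

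\section{Branching random walk and invariant trees}\label{sec:frame}

\subsection{Framework}

The number of children on a given side of the spine has law $\widetilde\mu(l)=\mu([l+1,\infty))$. Put $\Phi(s)=\psi(s)/s$. Then
\begin{equation}\label{eq:Phi}
\Phi(s)=\sum_{l\ge0}\widetilde\mu(l)\bigl(1-(1-s)^l\bigr)\qquad(0\le s\le1).
\end{equation}
On $[0,\infty)$, the function $\psi$ is convex, increasing and superadditive. The function $\Phi$ is concave and increasing, with $\Phi(0)=0$, $\Phi\le1$ and $\Phi(1)=\mu(0)\in(0,1)$. Hence
\[
\Phi(ts)\ge t\Phi(s)\quad\text{and}\quad\psi(ts)\ge t^2\psi(s)\qquad(0\le t\le1),
\]
so constants can be moved in and out of $\Phi$ and $\psi$. By Jensen's inequality, if $F\ge0$ gives mass at least $M$ to a finite set $B$, then
\begin{equation}\label{eq:jensen}
\mass{\psi(F)}\ge M\,\Phi(M/\#B).
\end{equation}
We also use Esseen's bound \cite{Es}: if the support of $\theta$ lies in no affine hyperplane, in particular if $\theta$ is diffusive, then
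\begin{equation}\label{eq:esseen}
\sup_x\P(S_n=x)\le Cn^{-d/2}.
\end{equation}

\subsection{A mass balance for visiting probabilities}\label{sec:balance}

Fix a finite set $A$ and put
\[
p(x)=\P(\T^x\cap A\ne\emptyset),\qquad q=p*\bar\theta,\qquad\chi=\one_A\,f(1-q).
\]
Thus $q(x)$ is the probability that the subtree of a given child of a vertex at $x$ visits $A$. The first moment bound gives $p,q\le\one_A*g$. Decomposing at the root gives $p=1-f(1-q)$ outside $A$. Since $p=1$ on $A$,
\begin{equation}\label{eq:main}
p-q=\chi-\psi(q)\qquad\text{on }\Z^d.
\end{equation}
The positions along the spine of $\T_\infty$ follow $\bar S$. Conditioning on them as in \cite{LL} and using \eqref{eq:Phi}, we get
\begin{equation}\label{eq:product}
\bcp(A)=\sum_{a\in A}\chi(a)\,\E\prod_{k\ge1}\bigl(1-\Phi(q(a+\bar S_k))\bigr).
\end{equation}

\begin{lemma}[Mass balance]\label{lem:balance}
If $S$ is transient, then
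\begin{align}
\chi*g&=p+\psi(q)*g,\label{eq:renewal}\\
\mass\chi-\mass{\psi(q)}&=\bcp(A)=\sum_{a\in A}\P(\T_-^a\cap A=\emptyset).\label{eq:balance}
\end{align}
\end{lemma}

The proof uses Zhu's description of $p$ by a killed random walk \cite{Z1}. The last equality appears in \cite{Z1,Au} under the assumptions of those papers.

\begin{proof}
By transience, $p*\bar\theta^{*N}\le\one_A*\sum_{n\ge N}\bar\theta^{*n}\to0$ pointwise. Convolving \eqref{eq:main} with $\sum_{n<N}\bar\theta^{*n}$ and letting $N\to\infty$ gives \eqref{eq:renewal}.

Next, \eqref{eq:main} can be written as $p=p_0+(1-V)q$ in two ways:
\begin{itemize}
\item (future) $p_0=\chi$ and $V=\Phi(q)$;
\item (past) $p_0=\one_A$, with $V=1$ on $A$ and $V=\Phi(q)$ outside $A$.
\end{itemize}
In either case, define for $n\ge1$
\begin{equation}\label{eq:pn}
q_n=p_{n-1}*\bar\theta,\qquad p_n=(1-V)q_n .
\end{equation}
Iteration gives $0\le p-\sum_{n<N}p_n\le p*\bar\theta^{*N}$. Hence $p=\sum_{n\ge0}p_n$ and $q=\sum_{n\ge1}q_n$. Since $\mass{Vq_n}=\mass{p_{n-1}}-\mass{p_n}$, summing over $n$ yields
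\[
\mass{p_0}-\mass{Vq}=\lim_n\mass{p_n},\qquad\text{where}\quad\mass{p_n}=\sum_{a\in A}p_0(a)\,\E\prod_{k=1}^n\bigl(1-V(a+\bar S_k)\bigr).
\]
In both cases $p_0-Vq=p-q=\chi-\psi(q)$. For the first choice, the limit is $\bcp(A)$ by \eqref{eq:product}. For the second, $V(x)$ is the probability that a bush $\B_k$ rooted at $x$ visits $A$, so the limit is the last term of \eqref{eq:balance}.
\end{proof}

Let $E_k$ be the event that the $\T_\infty$-walk started from $0$ avoids $0$ on $\B_1,\dots,\B_k$, and put $\kappa_k=\P(E_k)$, with $\kappa_0=1$. Then $\kappa_k$ decreases to $\kappa$. For transient $S$ this is \eqref{eq:balance} with $A=\{0\}$. For recurrent $S$, the spine returns to $0$ infinitely often and $q(0)>0$. So $\lim\kappa_k=0$, and $\kappa=0$ by \eqref{eq:product}.

\subsection{The range of a forest}

We use the \L ukasiewicz coding of trees \cite{LG}. Let $(\xi_i,X_i)_{i\in\Z}$ be i.i.d.\ with law $\mu\otimes\theta$. The parent of $j$ is the largest $i<j$ such that $\sum_{l=i}^{j-1}(\xi_l-1)\ge0$, and the edge from $i$ to $j$ carries the jump $X_j$.

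For an integer interval $I$, consider the forest induced on $I$. Let $Y(I)$ be the sum of the ranges of its connected components, and put $Y_n=Y((0,n])$. The components of $(0,\infty)$ are independent $\T$-walks, listed in depth-first order. The variable $Y(I)$ depends only on the pairs indexed by $I$, and $Y_{n+1}-Y_n\in\{0,1\}$. Removing edges cannot decrease the sum of the ranges, so
\begin{equation}\label{eq:sub}
Y(I\cup J)\le Y(I)+Y(J)\qquad\text{for adjacent intervals }I,J.
\end{equation}

The vertices from the parent of $j$ up to $j-1$ form a tree. It equals a given tree $b$, whose root has $l$ children, with probability $\widetilde\mu(l)\prod_v\mu(\deg v)$. Here the product runs over the non-root vertices of $b$, and degrees count children. This is the law of $\B_1$, and the event involves only the $\#b$ variables preceding $j$. Reading backwards from $j$, we therefore see the independent bushes $\B_1,\B_2,\dots$ with their jumps.

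Now $Y_{n+1}-Y_n=1$ exactly when $n+1$ occupies a new site within its component. Hence
\begin{equation}\label{eq:incr}
\E(Y_{n+1}-Y_n)=\P(E_{\tau_n}),\qquad\tau_n=\max\{k\ge0:\#\B_1+\dots+\#\B_k\le n\}.
\end{equation}
Since $\tau_n\to\infty$ almost surely, $\E Y_n/n\to\kappa$.

\section{Recurrence and transience}\label{sec:rec}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Equivalence of (i) and (ii).} If $S$ is recurrent, then $\kappa=0$ and $g(0)=\infty$, so both fail. Assume that $S$ is transient. Take $A=\{0\}$, so that $\chi=\chi_0\delta_0$ with $\chi_0\in[\mu(0),1]$.

If (ii) holds, then $\E\sum_k\Phi(q(\bar S_k))\le\mass{g\Phi(g)}<\infty$. Since $\Phi(q)\le\mu(0)<1$, the product in \eqref{eq:product} is almost surely positive, and $\kappa>0$.

Conversely, suppose that $\kappa>0$ and put $w=\psi(q)/\chi_0$. Lemma \ref{lem:balance} gives
\[
g=p/\chi_0+w*g,\qquad\mass w=1-\kappa/\chi_0<1 .
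\]
Since $g$ is bounded, $w^{*n}*g\to0$. Iterating the first identity yields
\[
\kappa g=\nu*p,\qquad\text{where }\nu=\frac\kappa{\chi_0}\sum_{n\ge0}w^{*n}\text{ is a probability measure.}
\]
Convolving with $\bar\theta$ gives $\kappa(g-\delta_0)=\nu*q$. By Jensen's inequality and \eqref{eq:balance},
\[
\kappa^2\sum_{x\ne0}\psi(g(x))\le\mass{\psi(\nu*q)}\le\mass{\nu*\psi(q)}=\chi_0-\kappa<\infty .
\]
This proves (ii).

\emph{Upper bound for $R(\T_n)$.} Choose $m$ with $\E Y_m\le(\kappa+\eps/2)m$. By \eqref{eq:sub}, $Y_n$ is at most a sum of $\lceil n/m\rceil$ independent copies of the bounded variable $Y_m$. Hoeffding's inequality gives $\P(Y_n>(\kappa+\eps)n)\le e^{-cn}$ for large $n$. Conditioning on the first tree having $n$ vertices,
\[
\P\bigl(R(\T_n)>(\kappa+\eps)n\bigr)\le e^{-cn}/\P(\#\T=n).
\]
Let $u_n=\P(\#\T=n+1)$. Replacing the last leaf of one tree by another tree shows that $u_{n+m}\ge u_nu_m$. By Fekete's lemma, $u_n^{1/n}$ converges along $\{n:u_n>0\}$. The limit is $1$ because $\E\#\T=\infty$. So the right-hand side above tends to $0$.

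\emph{Lower bound for the limit superior.} By \eqref{eq:sub} and Kingman's theorem, $Y_n/n\to\kappa$ almost surely. Let $N_k$ be the total size of the first $k$ trees. Then $\E(Y_{N_k}/N_k)\to\kappa$, and $k/N_k\to0$ almost surely. If $\kappa'>\limsup\E R(\T_n)/n$, then $\E R(\T_n)\le\kappa'n+C$ for all $n$. Conditioning on the sizes of the trees,
\[
\E(Y_{N_k}/N_k)\le\kappa'+C\,\E(k/N_k)\longrightarrow\kappa'.
\]
Hence $\kappa\le\kappa'$. Together with the upper bound, this gives $\limsup\E R(\T_n)/n=\kappa$. Since $R(\T_n)\le n$, (i) and (iii) are equivalent.
\end{proof}

\subsection{Moment and height conditions}

\begin{proof}[Proof of Corollary \ref{cor:moment}]
The diffusive case follows from the case $\beta=2$, by Chebyshev's inequality and \eqref{eq:esseen}. Put $\gamma=d/\beta$ and $J=\sum_{n\ge1}\Phi(n^{1-\gamma})$. If $\gamma\le1$, then $J=\infty$. If $\gamma>1$, a change of variables shows that $J<\infty$ if and only if
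\begin{equation}\label{eq:integral}
\int_0^1\Phi(s)s^{-r}\dd s<\infty,\qquad r=\frac\gamma{\gamma-1}=\frac d{d-\beta}.
\end{equation}
By \eqref{eq:Phi}, $\Phi(s)\asymp\sum_l\widetilde\mu(l)(1\wedge ls)$. For $l\ge1$, the integral $\int_0^1(1\wedge ls)s^{-r}\dd s$ is infinite if $r\ge2$, and of order $l^{r-1}$ if $1<r<2$. So $J<\infty$ if and only if $d>2\beta$ and $\sum k^r\mu(k)<\infty$.

Suppose that $J<\infty$ and $\sup_x\P(S_n=x)\le Cn^{-\gamma}$. For $n\ge1$ we have $\E g(\bar S_n)\le C\sum_k(k\vee n)^{-\gamma}\le Cn^{1-\gamma}$. By concavity of $\Phi$,
\[
\mass{\psi(g)}=\sum_{n\ge0}\E\,\Phi(g(\bar S_n))\le1+CJ<\infty .
\]

Suppose now that $(n^{-1/\beta}S_n)$ is tight. Then $g_j=\sum_{2^j\le k<2^{j+1}}\bar\theta^{*k}$ gives mass at least $2^{j-1}$ to a ball with at most $C2^{j\gamma}$ points. By superadditivity and \eqref{eq:jensen},
\[
\mass{\psi(g)}\ge\sum_j\mass{\psi(g_j)}\ge c\sum_j2^j\Phi(2^{j(1-\gamma)}),
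\]
which is infinite when $J=\infty$. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trees}]
The range is at most the number of sites in the ball of radius $\eps n^{1/d}$ plus the number of vertices located outside it. By Chebyshev's inequality, for large $n$,
\[
\frac{\E R(T_n)}n\le C\eps^d+\E\left[1\wedge\frac{Ch_n}{\eps^2n^{2/d}}\right].
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{A transient walk with small range along a subsequence}

We give $\mu$ lacunary pairs of atoms $k<k^*$, where $k^*$ is very unlikely and lies halfway between two multiples of $k$. For suitable sizes, this arithmetic constraint forces the conditioned tree to use $k^*$, which makes it short.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\alpha=d/(d-2)\in(1,2)$ and $a=(1+\alpha)/2$. To a large even integer $k$ associate
\[
\lambda=\lfloor k^{(2-\alpha)/4}\rfloor,\qquad k^*=(\lambda+\tfrac12)k,\qquad N=k^\alpha\lambda^a,\qquad\delta=k^*/N .
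\]
These satisfy $k^*\le N\le k^3$ and
\begin{equation}\label{eq:param}
k^{\alpha-1}\delta\le2\lambda^{1-a},\qquad k^2/N\ge\lambda^{5/2},\qquad1/\delta\le N^{2/d}\lambda^{a/\alpha-1}.
\end{equation}
Take even integers $k_j$ with $k_1$ large and $k_{j+1}\ge\exp(k_j^*)$. Put $\mu(k_j)=\delta_j/k_j$ and $\mu(k_j^*)=N_j^{-3}$, and give no mass to the other integers $l\ge2$. By \eqref{eq:param}, $\sum_{l\ge2}l^\alpha\mu(l)<1$. Setting
\[
\mu(1)=1-\sum_{l\ge2}l\mu(l),\qquad\mu(0)=\sum_{l\ge2}(l-1)\mu(l)
\]
defines a critical distribution. Corollary \ref{cor:moment} gives $\kappa>0$.

Fix a large $j$ and drop it from the notation. Asymptotic notation refers to $j\to\infty$. Call a degree \emph{small} if it is less than $k$; small degrees are at most $\log k$. Let $\zeta=\mu([0,k))$, let $\nu$ be $\mu$ conditioned on $[0,k)$, and let $m$ be the mean of $\nu$. Since $\sum_{l\ge k}l\mu(l)=\delta+O(N^{-2})$,
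\[
\zeta=1-O(\lambda/N),\qquad N(1-m)=k^*+O(\lambda).
\]
Let $I$ be the set of integers $n$ with $|n-N|\le N/(10\lambda)$. As $n$ runs through $I$, the quantity $n(1-m)$ increases from $k^*-k/10+o(k)$ to $k^*+k/10+o(k)$, and $\zeta^n\asymp\zeta^N$. Put $\varpi=N^{-3}\zeta^N$, so that $\varpi\ge e^{-C\lambda}$.

\emph{Step 1: $\P(\#\T\in I)\ge c\varpi$.} The size of $\T$ is the hitting time of $-1$ by $Z_n=\sum_{i=1}^n(\xi_i-1)$. With probability at least $c\varpi$, we have $\xi_1=k^*$ and $\xi_2,\dots,\xi_{\max I}$ are small. Given this, for $n\le\max I$ the variable $Z_n$ has mean $k^*-1-(n-1)(1-m)$ and variance at most $2N\log^2k=o(k^2)$. By Kolmogorov's inequality, with probability $1-o(1)$ it stays within $k/20$ of its mean up to time $\max I$. It then first hits $-1$ at a time in $I$.

\emph{Step 2: exactly one degree is not small.} Suppose that $\#\T=n\in I$. The only possible degrees that are not small are $k$ and $k^*$. Let $U$ and $U^*$ be the numbers of vertices with these degrees. Put $D_n=\sum_{i=1}^n(\xi_i-m)\one_{\{\xi_i<k\}}$. Since $\sum_{i=1}^n\xi_i=n-1$,
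\[
U(k-m)+U^*(k^*-m)=n(1-m)-1-D_n .
\]
If $|D_n|\le k/10$, the right-hand side is within $k/4$ of $k^*$. Then $U+U^*=O(\lambda)$, and so $|Uk+U^*k^*-k^*|<k/2$. This forces $(U,U^*)=(0,1)$. Without any conditioning, $D_n$ is a sum of independent centered variables bounded by $\log k$. Hoeffding's inequality and \eqref{eq:param} give
\[
\P\bigl(\#\T\in I,\ (U,U^*)\ne(0,1)\bigr)\le4N\exp\bigl(-c\lambda^{5/2}/\log^2k\bigr)=o(\varpi).
\]

\emph{Step 3: the tree is short.} A tree of size $n\in I$ with $(U,U^*)=(0,1)$ is obtained from a tree $t_0$ by attaching trees $t_1,\dots,t_{k^*}$ to one of its leaves, where all the $t_i$ have small degrees. Its probability is
\[
N^{-3}\zeta^{n-1}\nu(0)^{-1}\prod_{i=0}^{k^*}\P_\nu(t_i),
\]
where $\P_\nu$ is the law of a $\nu$-Bienaym\'e tree. There are at most $2N$ choices for the leaf, and $\nu(0)\ge\mu(0)$.

Let $h=\lceil\delta^{-1}\log^2N\rceil$. If the height exceeds $2h$, then some $t_i$ has height at least $h$. Under $\P_\nu$ this has probability at most $m^h\le e^{-h\delta/2}$. So the trees considered in this step that have height more than $2h$ carry probability at most $C\varpi Nk^*e^{-h\delta/2}=o(\varpi)$.

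The three steps show that, given $\#\T\in I$, the height of $\T$ exceeds $2h$ with probability $o(1)$. Hence there is $n_j\in I$ such that the same holds for $\T_{n_j}$. By \eqref{eq:param}, $h=o(n_j^{2/d})$, and Proposition \ref{prop:trees} applies.
\end{proof}

\section{At the critical dimension}\label{sec:crit}

We now work under the assumptions of Theorem \ref{thm:critical}. Thus $d\ge4$, $(\alpha-1)(d/2-1)=1$, and $\Phi(s)=s^{\alpha-1}L(1/s)$. For real $t\ge0$ write $\kappa_t=\kappa_{\lfloor t\rfloor}$, and put
\[
K_n=\sum_{k=0}^{n-1}\kappa_k,\qquad y_n=\frac{n^{d/2-1}}{\kappa_n},\qquad r_n=\E Y_n,\qquad H_n=\frac n{b_n}=\frac{b_n^{\alpha-1}}{L(b_n)}.
\]
The sequence $H_n$ is regularly varying with index $1-1/\alpha>0$. The theorem follows from four lemmas.

\begin{lemma}\label{lem:slow}
The sequence $(\kappa_n)$ is slowly varying, and $K_n\sim n\kappa_n\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:exact}
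We have $\kappa_n^{1-\alpha}\sim c_*\Lambda(y_n)$, where $c_*=4C_\theta^{\alpha-1}/(d-2)^3$.
\end{lemma}

\begin{lemma}\label{lem:mean}
We have $r_n\sim n\kappa_{H_n}$. In particular, $(r_n)$ is regularly varying with index $1$.
\end{lemma}

\begin{lemma}\label{lem:bridge}
The ratio $R(\T_n)/r_n$ tends to $1$ in probability.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Write $b=b_n$ and $y=y_{\lfloor H_n\rfloor}$. By the lemmas, $R(\T_n)$ is equivalent in probability to $n(c_*\Lambda(y))^{-(d-2)/2}$. It remains to check that $\Lambda(y)\sim\Lambda(b)$.

By Karamata's theorem, $\Lambda$ and $\eta=L/\Lambda$ are slowly varying, and $\eta\to0$. Lemma \ref{lem:exact} gives $y^{\alpha-1}\sim c_*H_n\Lambda(y)$, that is,
\[
(y/b)^{\alpha-1}\,\Lambda(b)/\Lambda(y)\sim c_*/\eta(b)\longrightarrow\infty .
\]
Potter's bound for $\Lambda$ shows that eventually $y>b$ and $(y/b)^{(\alpha-1)/2}\le C/\eta(b)$. Potter's bound for $\eta$ then gives
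\[
0\le\log\frac{\Lambda(y)}{\Lambda(b)}=\int_b^y\frac{\eta(t)}t\dd t\le C\eta(b)(y/b)^{(\alpha-1)/4}\le C\eta(b)^{1/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The escape probability}

We use \eqref{eq:pn} with $A=\{0\}$ and the past choice of $(p_0,V)$. Then
\[
\mass{p_n}=\kappa_n,\qquad\mass{q_n}=\kappa_{n-1},\qquad\mass{Vq_n}=\kappa_{n-1}-\kappa_n,\qquad\Phi(q)\le V\le\Phi(q)+\delta_0 .
\]
Dropping the killing after time $j$ gives
\begin{equation}\label{eq:dom}
q_k\le p_j*\bar\theta^{*(k-j)}\qquad(0\le j<k).
\end{equation}
Moreover, for $k\ge1$,
\begin{equation}\label{eq:apriori}
\|q_k\|_\infty\le C\kappa_{k/2}\,k^{-d/2},\qquad\sum_x|x|^2p_k(x)\le\sum_x|x|^2q_k(x)\le CK_k .
\end{equation}
The first bound follows from \eqref{eq:dom} and \eqref{eq:esseen}. The second follows by induction: as $\theta$ is centered, passing from $p_{k-1}$ to $q_k$ adds $\kappa_{k-1}\E|S_1|^2$ to the second moment.

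\begin{proof}[Proof of Lemma \ref{lem:slow}]
Put $\bar\kappa_n=K_n/n$, $\rho_n=\kappa_n/\bar\kappa_n\le1$ and $\eps_n=n\Phi(K_nn^{-d/2})$. Direct computation gives
\begin{equation}\label{eq:rho}
\frac{\bar\kappa_{n+1}}{\bar\kappa_n}=1-\frac{1-\rho_n}{n+1},\qquad(1-\rho_n)K_n=\sum_{k=1}^nk\mass{Vq_k}.
\end{equation}

\emph{Step 1: $\eps_n\to0$.} Suppose that $\rho_n\ge1/2$, and let $Q=\sum_{n/2<k\le n}q_k$. Then $\mass Q\ge n\kappa_n/2\ge K_n/4$, while $\sum_x|x|^2Q(x)\le CnK_n$. So $Q$ gives mass at least $K_n/8$ to a ball of radius $C\sqrt n$. Since $VQ\ge\psi(Q)$, \eqref{eq:rho} and \eqref{eq:jensen} give
\[
(1-\rho_n)K_n\ge\tfrac n2\mass{\psi(Q)}\ge cK_n\eps_n .
\]
In all cases, therefore, $1-\rho_n\ge c(1\wedge\eps_n)$.

For $n\le m\le2n$ we have $\bar\kappa_m/\bar\kappa_n\in[1/2,1]$. The uniform convergence theorem for $\Phi$ gives, uniformly in such $m$,
\[
\eps_m/\eps_n=(1+o(1))(\bar\kappa_m/\bar\kappa_n)^{\alpha-1}.
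\]
In particular $\eps_n/3\le\eps_m\le2\eps_n$ for large $n$. Multiplying the first identity of \eqref{eq:rho} over $[n,2n)$, we obtain
\[
\eps_{2n}\le(1+o(1))\,\eps_n\exp\bigl(-c(1\wedge\eps_n)\bigr).
\]
Fix $\delta>0$. For large $j$, the sequence $(\eps_{2^j})$ decreases by a fixed factor whenever it is at least $\delta$, and it never more than doubles. So its limit superior is at most $2\delta$. Hence $\eps_n\to0$.

\emph{Step 2: $K_n\to\infty$.} For $x\in\Z^d$ and $j\ge1$, we use \eqref{eq:esseen} for the terms $q_k$ with $k\le j$ and \eqref{eq:apriori} for the others. As $\kappa_{j/2}\le2K_j/j$, this gives
\[
\E q(x+\bar S_j)\le Cj^{-d/2}K_j+C\kappa_{j/2}\,j^{1-d/2}\le CK_jj^{-d/2}.
\]
Also $\P(x+\bar S_j=0)\le Cj^{-d/2}\le C\Phi(K_jj^{-d/2})$. By concavity of $\Phi$,
\begin{equation}\label{eq:kill}
\sup_x\E V(x+\bar S_j)\le C\Phi(K_jj^{-d/2})=C\eps_j/j .
\end{equation}
If $(K_j)$ were bounded, the right-hand side would be summable, because $(\alpha-1)d/2>1$. Then \eqref{eq:product} would give $\kappa>0$, whence $K_n\ge n\kappa\to\infty$, a contradiction.

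\emph{Step 3: conclusion.} By \eqref{eq:dom} with $j=\lfloor k/2\rfloor$ and \eqref{eq:kill},
\[
k\mass{Vq_k}\le C\kappa_{k/2}\,\eps_{\lceil k/2\rceil}.
\]
By Steps 1 and 2, the sum of these terms over $k\le n$ is $o(K_n)$. Thus $\rho_n\to1$ by \eqref{eq:rho}. The first identity of \eqref{eq:rho} then shows that $\bar\kappa_n$ is slowly varying, and $\kappa_n\sim\bar\kappa_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Let $\varphi_u$ be the density of a centered Gaussian vector $B_u$ with covariance $u\Sigma^2$, and let
\[
G(x)=\int_0^\infty\varphi_u(x)\dd u=C_\theta\|x\|^{2-d}.
\]
For a function $F$ on $\Z^d$, define $F^{[n]}(x)=n^{d/2-1}F(\lfloor\sqrt n\,x\rfloor)$ on $\R^d$, so that $\int F^{[n]}=\mass F/n$. Put $q_{s,t}=\sum_{sn<k\le tn}q_k$.

\emph{Step 1.} We claim that, for $0<s<t<\infty$,
\begin{equation}\label{eq:L1}
\kappa_n^{-1}q_{s,t}^{[n]}\longrightarrow\int_s^t\varphi_u\dd u\qquad\text{in }L^1(\R^d).
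\end{equation}
By Lemma \ref{lem:slow}, we can choose $j=j_n\to\infty$ with $j=o(n)$ and $\kappa_j\sim\kappa_n$. For $j<k\le tn$, the two sides of \eqref{eq:dom} differ in $\ell^1$ by $\kappa_j-\kappa_{k-1}=o(\kappa_n)$, uniformly in $k$. So we may replace $q_{s,t}$ by $p_j*\gamma_n$, where $\gamma_n=\sum_{sn<k\le tn}\bar\theta^{*(k-j)}$.

The local limit theorem \cite[Section 7]{Sp} states that the average of $\bar\theta^{*k},\bar\theta^{*(k+1)},\dots$ over one period of the walk equals $\varphi_k+o(k^{-d/2})$, uniformly on $\Z^d$. Hence $\gamma_n^{[n]}\to\int_s^t\varphi_u\dd u$ pointwise, and in $L^1$ by Scheff\'e's lemma. By \eqref{eq:apriori}, the probability measure $p_j/\kappa_j$ has second moment at most $CK_j/\kappa_j=o(n)$. Since translations are continuous in $L^1$, \eqref{eq:L1} follows.

\emph{Step 2.} Put $F_n=\kappa_n^{-1}q^{[n]}$ and $Q_n=\kappa_n^{-1}q_{1,2}^{[n]}$. Then $\int Q_n\le1$, $Q_n\le C$ by \eqref{eq:apriori}, and $Q_n\to Q:=\int_1^2\varphi_u\dd u$ in $L^1$. We also have
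\[
\kappa_n^{-1}\|q_{0,s}^{[n]}\|_1\longrightarrow s,\qquad\kappa_n^{-1}\|q_{t,\infty}^{[n]}\|_\infty\le Ct^{1-d/2}\quad(t\ge2).
\]
The corresponding parts of $G$ satisfy the same bounds. Using \eqref{eq:L1} and then letting $s\to0$ and $t\to\infty$, we get $\int|F_n-G|\,Q_n\to0$.

The functions $\Phi_n(v)=\Phi(v/y_n)/\Phi(1/y_n)$ are concave, increasing and at most $1+v$. They vanish at $0$ and converge pointwise to $v^{\alpha-1}$. By subadditivity and Jensen's inequality,
\[
\int|\Phi_n(F_n)-\Phi_n(G)|\,Q_n\le\Phi_n\Bigl(\int|F_n-G|\,Q_n\Bigr)\longrightarrow0 .
\]
Since $G\in L^1+L^\infty$, we have $\int(1+G)|Q_n-Q|\to0$. Dominated convergence now gives
\[
\int\Phi_n(F_n)\,Q_n\longrightarrow\int G^{\alpha-1}Q=C_\theta^{\alpha-1}\int_1^2\E\|B_u\|^{-2}\dd u=\frac{C_\theta^{\alpha-1}\log2}{d-2}.
\]

\emph{Step 3.} We have
\[
\kappa_n-\kappa_{2n}=\mass{Vq_{1,2}}=n\kappa_n\Phi(1/y_n)\int\Phi_n(F_n)\,Q_n+O(q_{1,2}(0)).
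\]
The error is $O(1/y_n)$. It is negligible because $\Phi(1/y_n)\ge\mu(0)/y_n$ and $n\kappa_n\to\infty$. Since $n\Phi(1/y_n)=\kappa_n^{\alpha-1}L(y_n)$ and $\kappa_{2n}\sim\kappa_n$, we obtain
\[
\kappa_{2n}^{1-\alpha}-\kappa_n^{1-\alpha}\sim(\alpha-1)\frac{C_\theta^{\alpha-1}\log2}{d-2}\,L(y_n).
\]
On the other hand, $y_{2n}/y_n\to2^{d/2-1}$, so
\[
\Lambda(y_{2n})-\Lambda(y_n)\sim\tfrac{d-2}2\log2\;L(y_n).
\]
As $\alpha-1=2/(d-2)$, the ratio of these two increments tends to $c_*$. Summing along the powers of $2$ and using $\Lambda\to\infty$ proves the lemma along that subsequence. Both sides are slowly varying in $n$, so it holds along all integers.
\end{proof}

\subsection{From the escape probability to the range}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $z=e^{-1/n}$ and $1-s=\E z^{\#\T}$. The equation $1-s=zf(1-s)$ gives $\psi(s)\sim1/n$, so $s\sim1/b_n$. Hence
\[
1-\E z^{\#\B_1}=1-z+z\Phi(s)\sim1/H_n .
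\]
In particular, $\E[1\wedge(\#\B_1/n)]\le2/H_n$ for large $n$. By \eqref{eq:incr}, it suffices to prove that $\P(E_{\tau_n})\sim\kappa_{H_n}$.

On $E_{\tau_n}\cap\{\tau_n<h\}$ we have $\sum_{j=1}^h\one_{E_{j-1}}\bigl(1\wedge(\#\B_j/n)\bigr)\ge1$. Since $\B_j$ is independent of $E_{j-1}$,
\[
\P(E_{\tau_n})\le\kappa_h+2K_h/H_n .
\]
Take $h=\lfloor\delta H_n\rfloor$. By Lemma \ref{lem:slow}, the bound is $(1+2\delta+o(1))\kappa_{H_n}$.

In the other direction, $E_{2h}\cap\{\tau_n\le2h\}\subset E_{\tau_n}$. On $E_{2h}\cap\{\tau_n>2h\}$, the event $E_h$ holds and the bushes $\B_{h+1},\dots,\B_{2h}$ have total size at most $n$. By independence and Markov's inequality,
\[
\P(E_{\tau_n})\ge\kappa_{2h}-\kappa_h\,e\,\bigl(\E z^{\#\B_1}\bigr)^h .
\]
With $h=\lceil H_n/\delta\rceil$, this is $(1-e^{1-1/\delta}+o(1))\kappa_{H_n}$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bridge}]
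We combine two classical arguments: subadditivity for the range of a random walk, and absolute continuity of a bridge.

\emph{Step 1: $Y_n/r_n\to1$ in $L^1$.} The increments of $Y$ are $0$ or $1$, so \eqref{eq:sub} gives
\[
\binom{Y_n}2=\sum_{i=1}^n(Y_i-Y_{i-1})(Y_n-Y_i)\le\sum_{i=1}^n(Y_i-Y_{i-1})\,Y((i,n]).
\]
The two factors in each term of the last sum are independent. Hence $\E Y_n^2\le2r_n^2+r_n\le3r_n^2$.

Fix an integer $M$ and let $m=\lceil n/M\rceil$. Bounding $Y_n$ by a sum of $M$ independent copies of $Y_m$, we get
\[
\E(Y_n-r_n)_+\le(Mr_m-r_n)+\sqrt{3M}\,r_m=\bigl(\sqrt{3/M}+o(1)\bigr)r_n,
\]
by Lemma \ref{lem:mean}. Since $\E|Y_n-r_n|=2\E(Y_n-r_n)_+$ and $M$ is arbitrary, the claim follows.

\emph{Step 2: conditioning.} Let $\P_n=\P(\,\cdot\mid\xi_1+\dots+\xi_n=n-1)$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL}, with the positivity of the stable density at $0$, gives
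\[
\sup_l\P(\xi_1+\dots+\xi_n=l)\le C/b_n,\qquad\P(\xi_1+\dots+\xi_n=n-1)\ge c/b_n .
\]
So under $\P_n$, any block of at most $(1-\delta)n$ pairs $(\xi_i,X_i)$ has density at most $C_\delta$ with respect to its law under $\P$. By Step 1, if $I\subset(0,n]$ is a deterministic interval of length $(t+o(1))n$ with $0<t<1$, then $Y(I)/r_n\to t$ in $\P_n$-probability.

We now use the cycle lemma \cite[Section 6.1]{Pi}. Under $\P_n$, there is a unique $\sigma\in\{0,\dots,n-1\}$ such that the pairs read in the order $\sigma+1,\dots,n,1,\dots,\sigma$ code a tree with its jumps. The result is a $\T_n$-walk, and $\sigma$ is uniform and independent of it.

In the forest on $(0,n]$, the interval $(\sigma,n]$ is a component, and it is an initial segment of the tree. All edges of this forest are edges of the tree and carry the same jumps. Consequently
\[
R(\T_n)\le Y((0,n/2])+Y((n/2,n]),
\]
and the right-hand side divided by $r_n$ tends to $1$ in probability.

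For the lower bound, fix $\delta<1/3$. On $\{\sigma\le\delta n\}$, \eqref{eq:sub} gives
\[
R(\T_n)\ge Y((\sigma,(1-\delta)n])\ge Y((0,(1-\delta)n])-Y((0,\delta n]).
\]
So $\P_n\bigl(R(\T_n)<(1-3\delta)r_n,\ \sigma\le\delta n\bigr)\to0$. The event $\{\sigma\le\delta n\}$ has probability at least $\delta$ and is independent of $R(\T_n)$. Hence $\P(R(\T_n)<(1-3\delta)r_n)\to0$.
\end{proof}

\section{Branching capacity and visiting probability}\label{sec:cap}

\begin{proof}[Proof of Theorem \ref{thm:visit}]
We use the notation of Section \ref{sec:balance}. By \eqref{eq:renewal},
\[
\frac{p(x)}{g(x)}=\sum_{a\in A}\chi(a)\frac{g(x-a)}{g(x)}-\sum_y\psi(q(y))\frac{g(x-y)}{g(x)} .
\]
For fixed $y$, we have $g(x-y)/g(x)\to1$. Fatou's lemma and \eqref{eq:balance} give $\limsup p/g\le\bcp(A)$. If $\kappa=0$, then $\bcp(A)\le\kappa\,\#A=0$ and we are done.

Suppose that $\kappa>0$. Since $q\le\one_A*g$,
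\[
\psi(q(y))\le C\omega(|y|),\qquad\text{where }\omega(r)=\psi\bigl((1+r)^{2-d}\bigr).
\]
By Theorem \ref{thm:main}, $\sum_y\omega(|y|)<\infty$. As $\omega$ is decreasing, it follows that $\omega(r)=o(r^{-d})$. Therefore
\[
\sum_{y:\,|y-x|\le|x|/2}\psi(q(y))\,g(x-y)\le C\omega(|x|/2)\,|x|^2=o(g(x)).
\]
For the other $y$, we have $g(x-y)\le Cg(x)$, so dominated convergence applies. Hence $p(x)/g(x)\to\mass\chi-\mass{\psi(q)}=\bcp(A)$.
\end{proof}

\end{document}
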